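\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\newcommand{\cconv}{\overline{\conv}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\diam}{diam}

\title{Fixed point theorems for weakly compact sets in metric spaces
with a conical geodesic bicombing}
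\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove a theorem of Ryll-Nardzewski type for complete metric spaces
with a conical geodesic bicombing. An equivariant semigroup of isometries has a
fixed point whenever it preserves a set that is relatively weakly compact, in a
sense defined through convex hulls and asymptotic centers. This contains Basso's
theorem on compact invariant sets, the Ryll-Nardzewski theorem for groups of
affine isometries, and the Bruhat--Tits theorem. We also obtain fixed points under
a condition of Banach--Saks type and under a metric version of super-reflexivity.
In the proofs, a Ramsey theorem for minimal idempotent ultrafilters takes the place
of the weak topology.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a group of isometries of a complete metric space, and suppose that
its orbits are bounded. Two classical theorems provide a fixed point, for quite
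different reasons. In a CAT(0) space, $\Gamma$ fixes the circumcenter of an orbit;
this is the Bruhat--Tits theorem, cf.\ \cite[Corollary II.2.8]{BH}. In a Banach
space, Ryll-Nardzewski's theorem gives a fixed point if an orbit is relatively
weakly compact, cf.\ \cite{RN,NA}. Both kinds of spaces carry a conical geodesic
bicombing. In this wider class bounded orbits are not enough, even for Busemann
spaces, cf.\ \cite[Section 2]{Bas}. We show that a suitable form of weak
compactness is enough.

Throughout, $(X,d)$ is a non-empty complete metric space and
$\sigma\colon X\times X\times[0,1]\to X$ is a \emph{conical geodesic bicombing} in
the sense of D.~Descombes and U.~Lang \cite{DL}. Thus each
$\sigma_{xy}:=\sigma(x,y,\cdot)$ is a constant speed geodesic from $x$ to $y$, and
\begin{equation}\label{conical}
d(\sigma_{xy}(\lambda),\sigma_{x'y'}(\lambda))\le(1-\lambda)\,d(x,x')+\lambda\,d(y,y')
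\end{equation}
for all $x,x',y,y'\in X$ and $\lambda\in[0,1]$. A set is \emph{convex} if it
contains $\sigma_{xy}$ whenever it contains $x$ and $y$. For $A\subset X$ put
\[
A_1:=A,\qquad A_{k+1}:=\{\sigma_{xy}(\lambda): x,y\in A_k,\ \lambda\in[0,1]\}.
\]
The union of the sets $A_k$ is the convex hull $\conv(A)$, and $\cconv(A)$ is its
closure. Isometries are understood to be bijective. A semigroup of isometries is
\emph{$\sigma$-equivariant} if each of its elements $s$ satisfies
$s\circ\sigma_{xy}=\sigma_{s(x)s(y)}$ for all $x,y\in X$.

G.~Basso \cite[Theorem 1.1]{Bas} proved that such a semigroup has a fixed point in
$\cconv(K)$ if $K$ is a non-empty \emph{compact} set with $s(K)=K$ for all $s$, and
if $\sigma$ has the midpoint property
$\sigma_{xy}(\frac12)=\sigma_{yx}(\frac12)$. To weaken compactness we need a
substitute for the limit of a bounded sequence $\bx=(x_n)$ in $X$. Define
\[
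\core(\bx):=\bigcap_{N\ge1}\cconv\{x_n:n\ge N\},\qquad
r_\bx(y):=\limsup_{n\to\infty}d(y,x_n),
\]
and let $\Lambda(\bx)$ be the set of points of $\core(\bx)$ at which the
restriction of $r_\bx$ to $\core(\bx)$ is minimal. This combines Knopp's core of a
sequence with the asymptotic center of M.~Edelstein and T.-C.~Lim, cf.\
\cite{Ede,Lim}. The set $\Lambda(\bx)$ may be empty. We call a bounded set
$K\subset X$ \emph{relatively weakly compact} if every sequence in $K$ has a
subsequence $\bx$ for which $\Lambda(\bx)$ is non-empty and compact. This holds, in
particular, if every sequence in $K$ has a subsequence whose core is a single
point. Our main result is the following.

\begin{theorem}\label{main}
Let $(X,d)$ be a complete metric space with a conical geodesic bicombing $\sigma$,
and let $\Sigma$ be a $\sigma$-equivariant semigroup of isometries of $X$. Suppose
that $K\subset X$ is non-empty and relatively weakly compact, and that
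$s(K)\subset K$ for all $s\in\Sigma$. Then $\Sigma$ has a fixed point in
$\cconv(K)$.
\end{theorem}

Compact sets satisfy the hypothesis on $K$. So do weakly compact subsets of Banach
spaces and bounded subsets of complete CAT(0) spaces. Hence Theorem~\ref{main}
contains Basso's theorem and the two classical theorems above. It also implies the
second main result of \cite{Bas}, see Remark~\ref{density}. We do not need the
midpoint property, but this is a minor point in view of the reversible bicombings
constructed in \cite{BM}.

The closest earlier results beyond compact sets are of three kinds. First, the
circumcenter argument extends to spaces with normal structure, cf.\
\cite{BrMi,Tak}; Theorem~\ref{main} applies to non-linear spaces without this
property. Second, A.~Karlsson \cite{Kar} showed that a single isometry always fixes
a metric functional, which need not be a point of $X$. Third, E.~Glasner and
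M.~Megrelishvili \cite{GM} and A.~Wi\'snicki \cite{Wis} extended Ryll-Nardzewski's
theorem in several directions, including non-affine maps. They work in locally
convex spaces and use a compact Hausdorff topology for which the maps are
continuous. Our hypothesis supplies no such topology. Already on bounded CAT(0)
spaces the natural weak topologies need not be Hausdorff, cf.\ \cite{LP}, and the
closed convex hull of a finite set need not be compact, cf.\ \cite{BKS,Goo}.

As in the linear theory, we first locate a point with a totally bounded orbit and
then average. The first step is the new one. We construct a sequence in $K$ all of
whose subsequences have the same set $\Lambda$, and we arrange that this set is
uniformly recurrent under $\Sigma$. The hypothesis then forces $\Lambda$ to be
non-empty and compact, and uniform recurrence makes its orbit totally bounded.

Equivariance holds automatically in Busemann spaces. It cannot be omitted from
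Theorem~\ref{main}, even if $K$ has two points and $X$ is a weakly compact convex
subset of $L^1$, see Example~\ref{counter}.

Compactness of $\Lambda(\bx)$ is a mild form of uniqueness of weak limits. Our
second result assumes no uniqueness. A point $z$ lies in $\core(\bx)$ exactly when
$\sup_N\lim_k d(z,\{x_n:n\ge N\}_k)=0$. Interchanging the two operations gives a
condition of Banach--Saks type.

\begin{theorem}\label{second}
Let $X$, $\sigma$ and $\Sigma$ be as in Theorem~\ref{main}, and let $K\subset X$ be
non-empty and bounded with $s(K)\subset K$ for all $s\in\Sigma$. Suppose that for
every sequence $(x_n)$ in $K$ there is a point $z\in X$ such that
\begin{equation}\label{BS}
\lim_{k\to\infty}\ \sup_{N\ge1}\ d\big(z,\{x_n:n\ge N\}_k\big)=0 .
\end{equation}
Then $\Sigma$ has a fixed point in $\cconv(K)$.
\end{theorem}

A compact set satisfies \eqref{BS} already at the level $k=1$, so this is a second
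extension of Basso's theorem. It yields a criterion that involves only finite
configurations. For the unit ball of a Banach space, the hypothesis below is
R.~C.~James's characterization of super-reflexivity, cf.\ \cite{Jam}.

\begin{corollary}\label{super}
Let $X$ be bounded. Suppose that for every $\eps>0$ there is $k\ge2$ such that for
all $x_1,\dots,x_k\in X$ the sets $\{x_1,\dots,x_j\}_k$ and
$\{x_{j+1},\dots,x_k\}_k$ are at distance less than $\eps$ for some $1\le j<k$.
Then every $\sigma$-equivariant semigroup of isometries of $X$ has a fixed point.
\end{corollary}

Finally, if closed convex sets have the intersection property familiar from
reflexive spaces, then $\Lambda$ need not be compact. It only has to be a proper
subset.

\begin{theorem}\label{third}
Let $X$ be bounded, and suppose that every family of closed convex subsets of $X$
with the finite intersection property has non-empty intersection. Assume also:
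\begin{itemize}
\item[$(*)$] if $C\subset X$ is closed and convex with more than one point, then
every sequence in $C$ has a subsequence $\bx$ with $\Lambda(\bx)\ne C$.
\end{itemize}
Then every $\sigma$-equivariant group of isometries of $X$ has a fixed point.
\end{theorem}

Condition $(*)$ follows both from normal structure and from the separation of
points by half-spaces, see Remark~\ref{star}. We do not know whether it can be
omitted.

Section~\ref{examples} contains examples and a counterexample.
Section~\ref{averaging} treats totally bounded orbits. In Section~\ref{ramsey} we
prove Theorem~\ref{homogeneous}, a statement about countable semigroups that
involves no geometry and can be applied to other notions of weak convergence. These
results are combined in Section~\ref{proofs}.

\section{Examples and a counterexample}\label{examples}

Closed balls are convex by \eqref{conical}. Hence the core of a convergent sequence
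consists of its limit, and compact sets are relatively weakly compact. The first
example covers Banach spaces and CAT(0) spaces at once, since either factor may be
trivial.

\begin{example}\label{product}
Let $E$ be a Banach space and $H$ a complete CAT(0) space. Give $X=E\times H$ the
$\ell^2$-product metric and the product bicombing. If $K_E\subset E$ is weakly
compact in the usual sense and $K_H\subset H$ is bounded, then $K_E\times K_H$ is
relatively weakly compact.

Indeed, by the Eberlein--\v{S}mulian theorem every sequence in this set has a
subsequence $\bx=((e_n,h_n))$ such that $e_n$ converges weakly to some $e$. By the
Hahn--Banach theorem, $\core(\bx)\subset\{e\}\times H$. Let $D_N$ be the closure of
the set of all $h$ such that $(e',h)\in\conv\{(e_n,h_n):n\ge N\}$ for some $e'$ with
$\|e'-e\|\le1/N$. These sets are bounded, convex and decreasing, and they are
non-empty by Mazur's theorem. Since $H$ is CAT(0), the points of the $D_N$ nearest
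to a given base point form a Cauchy sequence. Its limit $h$ lies in every $D_N$, so
$(e,h)\in\core(\bx)$. If $m$ is the midpoint of $h,h'\in H$, then
\[
r_\bx(e,m)^2\le\tfrac12r_\bx(e,h)^2+\tfrac12r_\bx(e,h')^2-\tfrac14d(h,h')^2 .
\]
Thus minimizing sequences of $r_\bx$ in the core are Cauchy, and $\Lambda(\bx)$ is
a single point.
\end{example}

\begin{example}\label{sum}
Let $E$ be a reflexive Banach space with a normalized $1$-unconditional basis
$(e_i)$. Let $(X_i,d_i,o_i)$ be pointed proper metric spaces with conical geodesic
bicombings. Define
\[
X:=\Big\{x=(x_i): \sum_i d_i(x_i,o_i)e_i\in E\Big\},\qquad
d(x,y):=\Big\|\sum_i d_i(x_i,y_i)e_i\Big\| .
\]
This space is complete, and the coordinatewise bicombing is conical. We claim that
all bounded subsets of $X$ are relatively weakly compact.

A bounded sequence has a subsequence $(x^n)$ that converges coordinatewise to some
$x$. By reflexivity, $x\in X$ and the vectors $v_n:=\sum_i d_i(x^n_i,x_i)e_i$ tend
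weakly to $0$. For each $N$ there is therefore a finite convex combination
$v=\sum_{n\ge N}\lambda_nv_n$ of arbitrarily small norm. Repeated use of $\sigma$
gives $y\in\conv\{x^n:n\ge N\}$ with
$d_i(y_i,x_i)\le\sum_n\lambda_nd_i(x_i^n,x_i)$ for all $i$, whence
$d(y,x)\le\|v\|$. So $x$ lies in the core. It is the only such point, because each
closed convex set $\{y:d_i(y_i,x_i)\le\eps\}$ contains a tail of the sequence.

For instance, let all $X_i$ be hyperbolic planes and let $E$ be $\ell^2$ with
James's norm $\max\{\|\cdot\|_\infty,\|\cdot\|_2/\sqrt2\}$. Then $X$ is not linear.
It contains a convex isometric copy of $E$, so it does not have normal structure.
\end{example}

The counterexample is a bijective variant of the maps of D.~Alspach \cite{Als} and
R.~Sine \cite{Sin}.

\begin{example}\label{counter}
Give $W:=[0,1]^\Z$ the product measure $\mu$ and the product order. Let $X$ be the
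set of upward closed Borel subsets of $W$ modulo null sets, with
$d(A,B):=\mu(A\triangle B)$. For $A\in X$ and $w\in[0,1]^{\Z\setminus\{0\}}$, let
$f_A(w)$ be the length of the section of $A$ over $w$. These sections are final
segments of $[0,1]$, so $d(A,B)=\|f_A-f_B\|_1$. The functions $f_A$ are exactly the
increasing Borel functions with values in $[0,1]$. They form a closed convex subset
of $L^1$, which is weakly compact because it is uniformly bounded.

Let $S$ be the shift of $W$, let $R((w_k)):=(1-w_k)$, and put
$\varphi(A):=W\setminus SR(A)$. Then $\varphi$ is a bijective isometry of $X$ that
interchanges $\varnothing$ and $W$. As $\varphi^2(A)=S^2(A)$ and $S^2$ is ergodic, a
fixed point would have to be one of these two sets. So $\varphi$ has an orbit with
two points but no fixed point.
\end{example}

\section{Existence of fixed points for totally bounded orbits}\label{averaging}

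We first collect some facts on convex combinations. We then prove the case of
Theorem~\ref{main} to which the general case will be reduced,
Proposition~\ref{compact}.

\subsection{Prerequisite material on convex combinations}

Call $f\colon X\to\mathbb R$ \emph{convex} if
$f(\sigma_{xy}(\lambda))\le(1-\lambda)f(x)+\lambda f(y)$ for all $x,y,\lambda$. By
\eqref{conical}, the following functions are convex: the distance to a non-empty
convex set, the function $r_\bx$, and $y\mapsto d(gy,hy)$ for $\sigma$-equivariant
isometries $g,h$. Moreover, closures of convex sets are convex, and
$\diam\cconv(A)=\diam A$. A $\sigma$-equivariant isometry has a
$\sigma$-equivariant inverse, and it commutes with $\cconv$, $\core$ and $\Lambda$.

Put $b(x_1):=x_1$ and $b(x_1,\dots,x_n):=\sigma(b(x_1,\dots,x_{n-1}),x_n,1/n)$. By
induction, every convex function $f$ satisfies
\begin{equation}\label{jensen}
f(b(x_1,\dots,x_n))\le\frac1n\sum_{i=1}^nf(x_i).
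\end{equation}

For $l\ge1$, consider the smallest family of maps $X^l\to X$ that contains the
coordinate projections and contains $\sigma(t(\cdot),t'(\cdot),\lambda)$ whenever it
contains $t,t'$ and $\lambda\in[0,1]$ is rational. We call these maps
\emph{combinations} of $l$ variables and write $\mathcal T$ for the set of all
combinations. This set is countable, and its elements commute with
$\sigma$-equivariant isometries.

\begin{lemma}\label{finite}
For all $k\ge1$ and $D,\eps>0$ there is a finite set $\mathcal F\subset\mathcal T$
with the following properties. Each $t\in\mathcal F$ maps tuples from any set $A$
into $A_k$. If $(x_n)_{n\in I}$ is a family of diameter at most $D$, with
$I\subset\N$, then every point of $\{x_n:n\in I\}_k$ is within $\eps$ of a point
$t(x_{n_1},\dots,x_{n_l})$, where $t\in\mathcal F$ and $n_1<\dots<n_l$ lie in $I$.
\end{lemma}

\begin{proof}
Such a point arises from at most $2^{k-1}$ of the $x_n$ in $k-1$ rounds of
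applications of $\sigma$. Replace every parameter $\lambda$ by the nearest multiple
of $1/M$. By \eqref{conical}, each round increases the error by at most $D/M$. Fix
an integer $M\ge kD/\eps$. Only finitely many combinations can occur.
\end{proof}

\subsection{An averaging argument}

Under the midpoint property, the next statement is Basso's theorem. The proof below
uses neither measures nor barycenter maps. It adapts the classical method of
shrinking diameters, which A.~Navas \cite[p.~620]{Nav} applied to Busemann spaces.
Compactness of the convex hull is not needed, because the orbits in the hull are
uniformly totally bounded.

\begin{proposition}\label{compact}
Let $\Sigma$ be a $\sigma$-equivariant semigroup of isometries of $X$. If the orbit
$\Sigma z$ of a point $z$ is totally bounded, then $\Sigma$ has a fixed point in
$\cconv(\Sigma z)$.
\end{proposition}

\begin{proof}
Every $s\in\Sigma$ maps the compact set $O:=\overline{\Sigma z}$ isometrically into
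itself, hence onto itself. So the group $\Gamma$ generated by $\Sigma$ preserves $O$
and $C:=\cconv(O)$. Fix $\eps>0$. By the Arzel\`a--Ascoli theorem there are
$g_1,\dots,g_n\in\Gamma$ such that every $g\in\Gamma$ is uniformly $\eps$-close on
$O$ to some $g_i$. As $y\mapsto d(gy,g_iy)$ is continuous and convex, the same
estimate holds on $C$.

Let $y\in C$, $D:=\diam\Gamma y$ and $y':=b(g_1y,\dots,g_ny)$. By \eqref{jensen},
\[
d(y',gy)\le\frac{(n-1)D+\eps}{n}=:D'\qquad\text{for all }g\in\Gamma .
\]
The closed ball of radius $D'$ about $y'$ thus contains the invariant set
$\conv(\Gamma y)$, and so it contains $\Gamma y'$. Hence $\diam\Gamma y'\le D'$.
Since $D'-\eps=(1-1/n)(D-\eps)$, finitely many repetitions produce a point of
$\conv(\Gamma y)$ whose orbit has diameter at most $2\eps$.

As $\eps$ was arbitrary, we find points $y_j\in C$ with
$\diam\Gamma y_j\le2^{-j}$ and $y_{j+1}\in\conv(\Gamma y_j)$. Then
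$d(y_j,y_{j+1})\le2^{-j}$, and the limit of $(y_j)$ is fixed by $\Gamma$.
\end{proof}

\begin{remark}\label{density}
In \cite[Theorem 1.2]{Bas} it is assumed that the forward orbit of a point $x_0$
under an isometry $\varphi$ visits a compact set at a set of times of positive upper
Banach density. Such an orbit is totally bounded, so Theorem~\ref{main} applies to
its closure. Indeed, for each $\eps>0$ some set of diameter at most $\eps$ is
visited at a set $D$ of times of positive upper Banach density. The set $D-D$ has
bounded gaps, cf.\ \cite[3.19(a)]{Fur}, and $d(\varphi^kx_0,x_0)\le\eps$ for
$k\in D-D$. So there is $j_0$ such that every $\varphi^nx_0$ is within $\eps$ of
some $\varphi^{-j}x_0$ with $0\le j\le j_0$.
\end{remark}

\section{Existence of homogeneous sequences}\label{ramsey}

The goal of this section is Theorem~\ref{homogeneous}. Its ingredients come from
infinite Ramsey theory. Lemma~\ref{dichotomy} is a version of A.~Louveau's theorem
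\cite{Lou}, cf.\ \cite[Chapter 7]{Tod}, and we combine it with the Galvin--Glazer
construction to get homogeneity of the kind studied by K.~Milliken \cite{Mil}. The
use of minimal idempotents to produce almost periodic vectors is familiar from
ergodic theory, cf.\ \cite{Ber}.

\subsection{Large sets of sequences}

Let $\Sigma$ be a countable discrete semigroup and let $\Omega:=\Sigma^\N$ carry the
product topology. Fix an ultrafilter $p$ on $\Sigma$ that is an idempotent in a
minimal left ideal of $\beta\Sigma$. Such an ultrafilter exists and has the
following two properties, cf.\ \cite[Chapters 2, 4 and 19]{HS}. We write
$s^{-1}A:=\{t\in\Sigma:st\in A\}$.
\begin{itemize}
\item[(U1)] If $A\in p$, then $A^\star:=\{s\in A:s^{-1}A\in p\}$ belongs to $p$, and
$s^{-1}A^\star\in p$ for all $s\in A^\star$.
\item[(U2)] Suppose that $\Sigma$ acts by continuous maps on a compact Hausdorff
space and that a point $\phi$ satisfies $\phi=\lim_{s\to p}s\phi$. Then every point
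of $Z:=\overline{\Sigma\phi}$ has a dense orbit in $Z$.
\end{itemize}

A \emph{word} is a finite, possibly empty, sequence in $\Sigma$, and $\cat$ denotes
concatenation. A \emph{$p$-tree} is a non-empty set $T$ of words that is closed
under taking initial segments and satisfies $\{s:v\cat s\in T\}\in p$ for all
$v\in T$. Let $[T]\subset\Omega$ be its set of infinite branches. A set
$\mathcal A\subset\Omega$ is \emph{large} if it contains $[T]$ for some $p$-tree
$T$. For a word $v$ we put $\mathcal A_v:=\{\ba:v\cat\ba\in\mathcal A\}$.

\begin{lemma}\label{large}
\begin{enumerate}
\item Large sets are non-empty, and the intersection of two large sets is large.
\item $\mathcal A$ is large if and only if $\{s:\mathcal A_s\text{ is large}\}\in p$.
\item Let a large set $\mathcal B^v$ be given for each word $v$. Then there is a
$p$-tree $T$ such that $v\cat\ba\in[T]$ implies $\ba\in\mathcal B^v$.
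\end{enumerate}
\end{lemma}

\begin{proof}
Every $p$-tree has a branch, and the intersection of two $p$-trees is a $p$-tree.
This gives (1). For (2), split a $p$-tree at its root, or join $p$-trees at a new
root. For (3), choose $p$-trees $T^v$ with $[T^v]\subset\mathcal B^v$. Let $T$
consist of the words $w$ such that $u\in T^v$ for every decomposition $w=v\cat u$.
A word has only finitely many decompositions, so $T$ is a $p$-tree. It has the
required property.
\end{proof}

The \emph{C-sets} of a Polish space form the smallest $\sigma$-algebra that contains
the open sets and is closed under the Souslin operation, cf.\
\cite[Section 29.D]{Kec}. Analytic sets are obtained from closed sets by this
operation, so they are C-sets. Continuous preimages of C-sets are C-sets. A function
is \emph{C-measurable} if preimages of Borel sets are C-sets.

\begin{lemma}\label{dichotomy}
If $\mathcal A\subset\Omega$ is a C-set, then $\mathcal A$ or its complement is
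large.
\end{lemma}

\begin{proof}
Call $\mathcal O\subset\Omega$ \emph{$p$-open} if for every $\ba\in\mathcal O$ the
set $\mathcal O_v$ is large for all sufficiently long initial segments $v$ of
$\ba$. By Lemma~\ref{large}(1) this defines a topology. It is finer than the product
topology, and the sets $v\cat[T]$, with $T$ a $p$-tree, are non-empty and $p$-open.
By Nikodym's theorem, the sets with the Baire property in any topological space form
a $\sigma$-algebra that is closed under the Souslin operation, cf.\
\cite[29.14]{Kec}. So there are a $p$-open set $\mathcal O$ and $p$-open sets
$\mathcal O^0,\mathcal O^1,\dots$, dense in the new topology, such that
$\mathcal A$ and $\mathcal O$ agree on $\bigcap_j\mathcal O^j$.

Suppose that $\mathcal U$ is $p$-open and that $\mathcal U_v$ is not large. Let $T$
be the set of words $w$ such that $\mathcal U_{v\cat u}$ is not large for any
initial segment $u$ of $w$. By Lemma~\ref{large}(2), $T$ is a $p$-tree. Since
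$\mathcal U$ is $p$-open, it is disjoint from $v\cat[T]$.

Taking $v$ empty, we see that $\mathcal O$ or its complement is large. By density we
also see that $(\mathcal O^j)_v$ is large for all $j$ and $v$. Apply
Lemma~\ref{large}(3) with $\mathcal B^v:=(\mathcal O^j)_v$, where $j$ is the length
of $v$. It shows that $\bigcap_j\mathcal O^j$ is large, and the lemma follows.
\end{proof}

\subsection{A Ramsey theorem for equivariant maps}

Suppose that $\Sigma$ acts by bijections on a non-empty countable set $Y$. Then
$\Sigma$ acts by homeomorphisms on the compact space $[0,1]^Y$ through
$(s\phi)(y):=\phi(s^{-1}y)$.

\begin{theorem}\label{homogeneous}
Let $\Phi\colon\Omega\to[0,1]^Y$ be a map with C-measurable coordinates such that
\begin{equation}\label{invariance}
\Phi(g_2,g_3,\dots)=\Phi(g_1,g_2,\dots),\qquad
\Phi(sg_1,sg_2,\dots)=s\,\Phi(g_1,g_2,\dots)
\end{equation}
for all $(g_n)\in\Omega$ and $s\in\Sigma$. Then there are $\bg\in\Omega$ and
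$\psi\in[0,1]^Y$ with the following properties.
\begin{itemize}
\item (Homogeneity) $\Phi$ takes the value $\psi$ on every subsequence of $\bg$.
\item (Recurrence) If $y\in Y$ and $\psi(y)<c$, then there is a finite set
$H\subset\Sigma$ such that
\[
\min_{h\in H}\psi(s^{-1}h^{-1}y)<c\qquad\text{for all }s\in\Sigma .
\]
\end{itemize}
\end{theorem}

\begin{proof}
For $y\in Y$ define the C-measurable function
$f_y(\ba):=\Phi(a_1,a_1a_2,a_1a_2a_3,\dots)(y)$. By \eqref{invariance}, if $w$ is the
product of the letters of a non-empty word $v$, then
\begin{equation}\label{shift}
f_y(v\cat\ba)=f_{w^{-1}y}(\ba).
\end{equation}
Let $\phi(y)$ be the infimum of all $c$ such that $\{f_y\le c\}$ is large. Then
$\phi\in[0,1]^Y$, and Lemma~\ref{dichotomy} shows that
\begin{equation}\label{generic}
\{|f_y-\phi(y)|<\eps\}\quad\text{is large for all $y\in Y$ and $\eps>0$.}
\end{equation}
By Lemma~\ref{large}(2) and \eqref{shift}, the set
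$\{|f_{s^{-1}y}-\phi(y)|<\eps\}$ is large for all $s$ in a member of $p$. For these
$s$ it meets the large set $\{|f_{s^{-1}y}-\phi(s^{-1}y)|<\eps\}$, so
$|(s\phi)(y)-\phi(y)|<2\eps$. Hence $\phi=\lim_{s\to p}s\phi$, and (U2) applies to
$Z:=\overline{\Sigma\phi}$.

Write $Y=\{y_1,y_2,\dots\}$. For a word $v$ of length $k\ge1$ with product $w$, put
\[
\mathcal B^v:=\big\{\ba:|f_{w^{-1}y_j}(\ba)-\phi(w^{-1}y_j)|<1/k
\text{ for all }j\le k\big\}.
\]
This set is large by \eqref{generic}. For the empty word take $\Omega$. Let $T$ be
the $p$-tree given by Lemma~\ref{large}(3). In view of \eqref{shift},
\begin{equation}\label{limit}
\Phi(b_1,b_1b_2,\dots)=\lim_{k\to\infty}(b_1\cdots b_k)\phi
\qquad\text{for all }\bb\in[T].
\end{equation}

For $v\in T$ let $A_v:=\{s:v\cat s\in T\}\in p$. We choose $a_1,a_2,\dots\in\Sigma$
so that the following holds for all $0=n_0<n_1<\dots<n_k$: if
$b_i:=a_{n_{i-1}+1}\cdots a_{n_i}$ and $v:=(b_1,\dots,b_{k-1})$, then
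\begin{equation}\label{blocks}
v\in T\quad\text{and}\quad b_k\in A_v^\star .
\end{equation}
Suppose that $a_1,\dots,a_{n-1}$ satisfy this whenever $n_k<n$, and consider indices
with $n_k=n$. Then $v\in T$, either because $v$ is empty or by the induction
hypothesis. If $n_{k-1}=n-1$, we need $a_n\in A_v^\star$. Otherwise the element
$u:=a_{n_{k-1}+1}\cdots a_{n-1}$ lies in $A_v^\star$ by the induction hypothesis, and
we need $a_n\in u^{-1}A_v^\star$. By (U1), these are finitely many conditions, each
of which defines a member of $p$. So $a_n$ can be chosen.

Put $g_n:=a_1\cdots a_n$. By \eqref{blocks}, every subsequence $(g_{n_k})$ is the
sequence of partial products of a branch of $T$. Applying \eqref{limit} to the whole
sequence, we see that $g_n\phi$ converges to a point $\psi\in Z$. Applying it to a
subsequence gives homogeneity.

Finally, if $\psi(y)<c$, then $U:=\{\chi\in Z:\chi(y)<c\}$ is non-empty and open in
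$Z$. By (U2) and compactness there is a finite set $H\subset\Sigma$ such that every
point of $Z$ is mapped into $U$ by some $h\in H$. For the point $s\psi$ this says
that $\psi(s^{-1}h^{-1}y)<c$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

Two lemmas prepare the application of Theorem~\ref{homogeneous}. The first reduces
matters to countable semigroups and separable spaces.

\begin{lemma}\label{countable}
Let $\Sigma$ be a $\sigma$-equivariant semigroup of isometries and let $x_0\in X$.
There are a countable subsemigroup $\Sigma'$ and a countable set $Q\ni x_0$ such
that $s(Q)=Q$ for all $s\in\Sigma'$, the closure $\overline Q$ is convex, and for
every $z\in\overline Q$ the orbit $\Sigma z$ is totally bounded if $\Sigma'z$ is.
\end{lemma}

\begin{proof}
Start with any non-empty countable subsemigroup $\Sigma_1$. Given $\Sigma_j$, let
$Q_j$ be the smallest set that contains $x_0$ and is closed under all combinations,
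under the elements of $\Sigma_j$, and under their inverses. It is countable. Choose
a countable subsemigroup $\Sigma_{j+1}\supset\Sigma_j$ such that, for all $y\in Q_j$
and all rational $r>0$, the orbit $\Sigma_{j+1}y$ contains an infinite
$r$-separated set if $\Sigma y$ does. Put $\Sigma':=\bigcup_j\Sigma_j$ and
$Q:=\bigcup_jQ_j$.

Only the last assertion needs proof. Suppose that $z\in\overline Q$ and that
$\Sigma z$ contains an infinite $3r$-separated set, with $r>0$ rational. Choose
$y\in Q$ with $d(y,z)\le r/2$. Then $\Sigma y$, and hence $\Sigma'y$, contains an
infinite $2r$-separated set. So $\Sigma'z$ contains an infinite $r$-separated set.
\end{proof}

\begin{lemma}\label{measurable}
Let $\Sigma$ be a countable semigroup of isometries, and suppose that the orbit
$\Sigma x_0$ is bounded and lies in a separable closed convex set $X_0$. For
$\bg\in\Sigma^\N$ write $\Lambda(\bg):=\Lambda((g_nx_0)_n)$. Then
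$\{\bg:\Lambda(\bg)\cap V\ne\varnothing\}$ is a C-set for every open set
$V\subset X_0$.
\end{lemma}

\begin{proof}
The distance from $y\in X_0$ to $\conv\{g_nx_0:N\le n\le M\}$ is continuous in
$(\bg,y)$. Taking the infimum over $M$, we see that
$R:=\{(\bg,y):y\in\core((g_nx_0)_n)\}$ is a Borel subset of $\Sigma^\N\times X_0$.
The function $r(\bg,y):=\limsup_nd(y,g_nx_0)$ is Borel too. Define
\[
m(\bg):=\inf\{r(\bg,y):(\bg,y)\in R\}\in[0,\infty].
\]
The sets $\{m<c\}$ are analytic, so $m$ is C-measurable. The set
\[
\mathcal S:=\big\{(\bg,c)\in\Sigma^\N\times[0,\infty]:
\text{ some $y\in V$ satisfies $(\bg,y)\in R$ and $r(\bg,y)\le c$}\big\}
\]
is analytic, and $\Lambda(\bg)$ meets $V$ exactly when $(\bg,m(\bg))\in\mathcal S$.
Under the map $\bg\mapsto(\bg,m(\bg))$, preimages of closed sets are C-sets.
Preimages commute with the Souslin operation, so the preimage of $\mathcal S$ is a
C-set.
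\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $x_0\in K$, and take $\Sigma'$ and $Q$ from Lemma~\ref{countable}. It suffices to
find $z\in\overline Q\cap\cconv(K)$ such that $\Sigma'z$ is totally bounded. Indeed,
$\Sigma z$ is then totally bounded and contained in $\cconv(K)$, so
Proposition~\ref{compact} applies.

Let $Y$ be the set of non-empty finite subsets of $Q$. For $\bg\in(\Sigma')^\N$ and
$F\in Y$ put
\[
\Phi(\bg)(F):=\min\{1,d_{\mathrm H}(F,\Lambda(\bg))\},
\]
where $d_{\mathrm H}$ is the Hausdorff distance and
$d_{\mathrm H}(F,\varnothing):=\infty$. This map satisfies \eqref{invariance}. Each
of the conditions $d(y,\Lambda(\bg))<c$ and $\sup_{z\in\Lambda(\bg)}d(z,F)>c$ says
that $\Lambda(\bg)$ meets a certain open subset of $\overline Q$. Hence the
coordinates of $\Phi$ are C-measurable by Lemma~\ref{measurable}.

Take $\bg$ and $\psi$ from Theorem~\ref{homogeneous}. The points $g_nx_0$ lie in $K$.
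So $\bg$ has a subsequence $\bg'$ such that $L:=\Lambda(\bg')$ is a non-empty compact
subset of $\overline Q\cap\cconv(K)$. By homogeneity,
$\psi(F)=\min\{1,d_{\mathrm H}(F,L)\}$ for all $F\in Y$.

Let $0<\eps<1$. As $L$ is compact, there is $F\in Y$ with $\psi(F)<\eps$. By
recurrence there is a finite set $H\subset\Sigma'$ such that for every $s\in\Sigma'$
some $h\in H$ satisfies
\[
d_{\mathrm H}(h^{-1}F,sL)=d_{\mathrm H}(s^{-1}h^{-1}F,L)<\eps .
\]
Thus $\Sigma'L$ lies in the $\eps$-neighborhood of the finite set
$\bigcup_{h\in H}h^{-1}F$. Since $\eps$ was arbitrary, every $z\in L$ has a totally
bounded $\Sigma'$-orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Choose $x_0$, $\Sigma'$ and $Q$ as in the previous proof. Again it suffices to find
$z\in\overline Q\cap\cconv(K)$ with $\Sigma'z$ totally bounded. Let $\Sigma'$ act on
$Y:=\mathcal T\times Q$ through the second factor. For a combination $t$ of $l$
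variables and $y\in Q$, put
\[
\Phi(\bg)(t,y):=\min\Big\{1,\
\limsup_{n\to\infty}d\big(y,t(g_{n+1}x_0,\dots,g_{n+l}x_0)\big)\Big\}.
\]
This map satisfies \eqref{invariance} and has Borel coordinates. Take $\bg$ and
$\psi$ from Theorem~\ref{homogeneous}. By Ramsey's theorem and a diagonal argument,
$(g_nx_0)$ has a subsequence $(x_n)_{n\ge1}$ such that, for every $(t,y)\in Y$, the
numbers $d(y,t(x_{n_1},\dots,x_{n_l}))$ with $n_1<\dots<n_l$ converge as
$n_1\to\infty$. Call the limit $\ell(t,y)$. Homogeneity gives $\psi=\min\{1,\ell\}$,
and the triangle inequality gives
\begin{equation}\label{triangle}
d(y,y')\le\ell(t,y)+\ell(t,y').
\end{equation}

Let $z$ satisfy \eqref{BS} for this subsequence. Then
$z\in\overline Q\cap\cconv(K)$. Fix $0<\eps<1/4$ and choose $k$ such that
$d(z,\{x_n:n\ge N\}_k)<\eps$ for all $N$. By Lemma~\ref{finite} and the pigeonhole
principle, a single combination $t$ satisfies
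$d(z,t(x_{n_1},\dots,x_{n_l}))<2\eps$ for increasing tuples with arbitrarily large
$n_1$. Choose $y\in Q$ with $d(y,z)<\eps$. Then $\ell(t,y)\le3\eps$.

By recurrence there is a finite set $H\subset\Sigma'$ such that for every
$s\in\Sigma'$ some $h\in H$ satisfies $\ell(t,s^{-1}h^{-1}y)<4\eps$. Now
\eqref{triangle} gives $d(sy,h^{-1}y)<7\eps$, and so $d(sz,h^{-1}y)<8\eps$. Hence
$\Sigma'z$ is totally bounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{super}]
We verify \eqref{BS} for an arbitrary sequence $(x_n)$ in $X$. Given $\eps>0$, take
$k$ from the hypothesis and $\mathcal F$ from Lemma~\ref{finite}. For all
$n_1<\dots<n_k$ there are $j<k$ and $t,t'\in\mathcal F$ such that a value of $t$ on
some of $x_{n_1},\dots,x_{n_j}$ is within $3\eps$ of a value of $t'$ on some of
$x_{n_{j+1}},\dots,x_{n_k}$. By Ramsey's theorem there is an infinite set of indices
on which $j$, $t$, $t'$ and the positions of the arguments can be taken to be
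constant. Keep the first $j$ indices fixed and let the others tend to infinity. The
values of $t'$ provide points $x_n'\in\{x_m:m\ge n\}_k$, $n\ge1$, that all lie within
$3\eps$ of one point.

Apply this construction successively with $\eps=2^{-i}$, each time to the sequence
obtained before. We get sequences $(x^i_n)_n$ of diameter at most $6\cdot2^{-i}$
whose closed convex hulls decrease with $i$. Moreover,
$x_n^i\in\{x_m:m\ge n\}_{k_i}$ for some $k_i$ independent of $n$. By completeness the
hulls have a common point $z$, and this point satisfies \eqref{BS}. Now apply
Theorem~\ref{second} with $K=X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
Let $\Gamma$ be the group. The fixed point set of each element is closed and convex.
By the intersection property we may therefore assume that $\Gamma$ is finitely
generated, and in particular countable. By Zorn's lemma there is a minimal non-empty
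closed convex $\Gamma$-invariant set $C$. Then $C=\cconv(\Gamma z)$ for all $z\in C$.
So $C$ is separable and has a countable dense invariant subset $Q$. We must show that
$D:=\diam C$ is zero. Assume that $D>0$, and fix $x_0\in C$.

For every sequence $\bx$ in $C$, the intersection property shows that $\core(\bx)$ is
non-empty and that the continuous convex function $r_\bx$ attains its minimum there.
Thus $\Lambda(\bx)$ is a non-empty closed convex subset of $C$. By
Lemma~\ref{measurable}, Theorem~\ref{homogeneous} applies with $Y:=Q$ and
$\Phi(\bg)(y):=d(y,\Lambda(\bg))/D$. By homogeneity and $(*)$ we get
$\psi=d(\cdot,A)/D$ for a non-empty closed convex set $A\subsetneq C$. Put
$c:=\sup_{y\in C}d(y,A)>0$ and choose $y\in Q$ with $d(y,A)<c/2$.

By recurrence there are $h_1,\dots,h_n\in\Gamma$ such that for every $s\in\Gamma$ some
$i$ satisfies $d(s^{-1}h_i^{-1}y,A)<c/2$. For $z:=b(h_1^{-1}y,\dots,h_n^{-1}y)$,
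inequality \eqref{jensen} yields
\[
d(s^{-1}z,A)\le c-\frac{c}{2n}\qquad\text{for all }s\in\Gamma .
\]
Since $d(\cdot,A)$ is continuous and convex, this bound holds on
$\cconv(\Gamma z)=C$. That contradicts the definition of $c$.
\end{proof}

\begin{remark}\label{star}
Condition $(*)$ holds for a set $C$ that is covered by finitely many proper closed
convex subsets, since one of them contains a subsequence and its core. This applies
to closed convex sets in Banach spaces. It also holds if some $y\in C$ satisfies
$\sup_{x\in C}d(y,x)<\diam C$, which is the requirement of normal structure. Indeed,
suppose that $\Lambda(\bx)=C$. Then $r_\bx$ is constant on $C$, and $C=\core(\bx)$
lies in the closed ball of radius $r_\bx(y')$ about each $y'\in C$. So
$r_\bx=\diam C$ on $C$, which is impossible at $y$.
\end{remark}

\end{document}
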